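\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\vac}{|0\rangle}
\newcommand{\Gin}{G^{\rm in}}
\newcommand{\Gfin}{G^{\rm fin}}
\newcommand{\Sym}{\mathbb{G}}
\newcommand{\Obs}{\mathfrak{A}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The long-time heat distribution of a driven open quantum system at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A periodically driven quantum system exchanges a random amount of heat with its environment. For a weakly damped two-level system, Floquet master equations predict a long-time distribution made of Dirac combs under a Gaussian envelope. Here we obtain the long-time distribution from the Hamiltonian itself, for any finite number of levels and any strength of the linear coupling to an Ohmic reservoir with exponentially decaying correlations. For an irreducible system whose drive cannot be removed by a change of frame, we prove that the probability density is a Gaussian multiplied by a smooth periodic function, with a uniform error of order $1/t$. The periodic function is the convolution of two quasienergy line shapes, one set by the initial state and the other by the steady state. Its period can be read off the dynamics of the isolated system. At weak coupling it becomes a train of Lorentzians whose widths do not shrink with time, and the known combs reappear as the coupling tends to zero.
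\end{abstract}

\section{Introduction}

The heat that a small system releases into its surroundings changes from one run of an experiment to the next, and fluctuation relations constrain its whole distribution \cite{Esposito,Campisi}. In the quantum regime, heat can be defined by measuring the energy of the reservoir before and after the process. Calorimetric schemes have been proposed for this purpose \cite{Pekola}. Periodic driving is a natural setting for such measurements, because it keeps the heat flowing.

The long-time form of the distribution was derived by Gasparinetti, Solinas, Braggio and Sassetti \cite{GSBS} for a two-level system, within the Born, Markov and full secular approximations. It consists of three Dirac combs, spaced by the drive frequency, under a drifting Gaussian. Other master-equation treatments cover weak driving \cite{Silaev}, pre- and post-selection \cite{Wollfarth}, many levels and several reservoirs \cite{Cuetara}, and partial secularization \cite{Tude}. At strong coupling there are formally exact representations \cite{Carrega,Cerrillo} and numerical methods \cite{Popovic}. Among rigorous results for Hamiltonian models, De Roeck \cite{DeRoeck} constructed the large-deviation generating function of an undriven system at small coupling. Abou Salem and Fr\"ohlich \cite{ASF} proved convergence to a periodic state and positive entropy production for weakly coupled fermionic reservoirs. Jak\v{s}i\'c, Panangaden, Panati and Pillet \cite{JPPP} showed that the heat distribution of an undriven system converges weakly if the system returns to equilibrium.

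To our knowledge, no published result determines what becomes of the combs at finite coupling. Central limit theorems and large deviations do not resolve the energy of a single photon. That scale is governed by the characteristic function on the whole real axis, where a master equation is not a uniform approximation.

Here we prove a local limit theorem for the heat. It holds for any finite number of levels and any coupling strength, with no Born, Markov or secular approximation and no condition on the quasienergies. The Gaussian envelope survives, while the combs are replaced by a real-analytic periodic function for which we give an exact formula. We also show that a symmetry of the isolated system fixes the period and decides whether heat accumulates at all. We then derive the result of \cite{GSBS} as a weak-coupling limit, together with the widths and shifts of its lines, and apply the theory to the couplings considered there.

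\section{Theoretical framework}

We consider a $d$-level system with total Hamiltonian $H(t)+H_R+S\otimes B$, and set $\hbar=1$. The drive $H(t)$ is periodic and of class $C^2$. The Hermitian matrix $S$ contains the coupling strength. It may be constant or a $C^3$ function with the period of the drive. The reservoir consists of harmonic oscillators at inverse temperature $0<\beta<\infty$, and $B$ is linear in their coordinates. The initial state is a product $\rho\otimes\rho_R$, with $\rho_R$ thermal and $\rho$ arbitrary.

The reservoir enters only through its correlation function
\begin{equation}
g(t)=\Tr[\rho_RB(t)B(0)]=\int_{-\infty}^{\infty} d\omega\,\hat g(\omega)e^{-i\omega t},\qquad \hat g(\omega)=\frac{J(\omega)}{1-e^{-\beta\omega}},
\end{equation}
where the spectral density $J$ is extended to an odd function. We assume throughout that $\hat g$ is continuous and integrable, that $g$ is $C^1$, and that for some $\gamma>0$
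\begin{equation}
\hat g(\omega)>0\quad\text{for all real }\omega,\qquad |g(t)|+|g'(t)|\le Ce^{-2\gamma|t|}. \label{eq:bath}
\end{equation}
The Ohmic densities $J=\eta\omega e^{-\omega^2/\omega_c^2}$ and $J=\eta\omega(1+\omega^2/\omega_c^2)^{-2}$ satisfy these conditions, as one sees by shifting the integration contour. The letter $C$ denotes a constant whose value may change from line to line.

The heat $Q$ is the difference between measurements of $H_R$ at times $t$ and $0$. We write $P(Q,t)$ for its distribution and $G(\nu,t)=\int dQ\,P(Q,t)e^{i\nu Q}$ for its characteristic function. To describe the infinite reservoir we use the Araki--Woods representation \cite{AW} on the bosonic Fock space $\mathcal F$ over $L^2(\mathbb R)$:
\begin{equation}
B(t)=a(h_t)+a^\dagger(h_t),\qquad h_t(\omega)=e^{i\omega t}\hat g(\omega)^{1/2}.
\end{equation}
The thermal state becomes the vacuum $\vac$, and we abbreviate the system matrix $\langle0|A\vac$ to $\mean{A}$. The second quantization $L$ of $\omega$ annihilates the vacuum and satisfies $e^{i\nu L}B(t)e^{-i\nu L}=B(t+\nu)$.

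Let $u(t)$ be the evolution operator of the isolated system, and put $S_I(t)=u(t)^\dagger Su(t)$. If $U(t,s)$ is the propagator generated by $S_I(t)B(t)$, then
\begin{equation}
G(\nu,t)=\Tr\rho\,\mean{U(t,0)^\dagger e^{i\nu L}U(t,0)}. \label{eq:G}
\end{equation}
This is the thermodynamic limit of the two-measurement formula \cite{Esposito}. Indeed, by Wick's theorem both expressions have the same convergent Dyson series in $g$, and that series is continuous under locally uniform convergence of $g$.

The heat distribution thus depends on the system only through $\rho$ and $S_I$. We call the system \emph{irreducible} if the matrices $S_I(t)$ have no common proper invariant subspace. We define its symmetry group by
\begin{equation}
\Sym=\{\nu\in\mathbb R:\ S_I(t+\nu)=V^\dagger S_I(t)V\ \text{for some unitary $V$ and all }t\}.
\end{equation}
This is a closed subgroup of $\mathbb R$ that contains the period of the drive. Hence either $\Sym=\tau\mathbb Z$ for some $\tau>0$, or $\Sym=\mathbb R$.

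Irreducibility entails no loss of generality. Any system splits into orthogonal irreducible blocks, $U$ is block diagonal, and $P$ is the corresponding mixture of the distributions of the blocks. Translation by a drive period permutes the finitely many unitary equivalence classes of blocks, so each block has $\Sym\ne\{0\}$. Our proofs use only this fact, irreducibility and $S_I\in C^3$. A block with $S_I\equiv0$ exchanges no heat.

When $\Sym=\tau\mathbb Z$, we set $\Omega=2\pi/\tau$ and write the unitary belonging to $\tau$ as $V=e^{-iK\tau}$. The eigenvalues of $K$ are the quasienergies, and $\tilde S(t)=e^{-iKt}S_I(t)e^{iKt}$ has period $\tau$. Unitaries on the system commute with $L$, so \eqref{eq:G} is unchanged if $U$ is generated by
\begin{equation}
K+\tilde S(t)B(t). \label{eq:frame}
\end{equation}
From now on $U$ denotes this propagator.

\section{General results}

Two overlaps determine the fine structure of the distribution. For $n\ge0$ let
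\begin{align}
\Gin_n&=\Tr\rho\,\mean{U(n\tau,0)^\dagger}, \label{eq:Gin}\\
\Gfin_n(t)&=\lim_{k\to\infty}\Tr\rho\,\mean{U(t,-k\tau)^\dagger\,U(t+n\tau,-k\tau)}, \label{eq:Gfin}
\end{align}
and define both for $n<0$ by complex conjugation. Each compares the joint state of system and reservoir with the state $n$ periods later. The first does so at the start of the process, and the second in the steady regime. We also introduce
\begin{equation}
P^{\rm in}(E)=\frac1\Omega\sum_n\Gin_ne^{-in\tau E},\qquad
P^{\rm fin}_t(E)=\frac1\Omega\sum_n\Gfin_n(t)e^{in\tau E},
\end{equation}
and their convolution
\begin{equation}
\Phi_t(Q)=\sum_n\Gin_n\Gfin_n(t)e^{-in\tau Q}=\Omega\int_0^\Omega dE\,P^{\rm in}(E+Q)P^{\rm fin}_t(E). \label{eq:Phi}
\end{equation}

\begin{theorem}\label{th:main}
Let the system be irreducible with $\Sym=\tau\mathbb Z$. There are strictly positive constants $q$, $D$, $\kappa$ and $C$, independent of $\rho$, with the following properties.

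(i) The limit \eqref{eq:Gfin} exists, does not depend on $\rho$, and is $\tau$-periodic in $t$. Both overlaps are bounded by $Ce^{-\kappa|n|\tau}$. The functions $P^{\rm in}$ and $P_t^{\rm fin}$ are real-analytic probability densities on the circle $\mathbb R/\Omega\mathbb Z$. The function $\Phi_t$ is real analytic, strictly positive and of mean one.

(ii) One has $P(Q,t)=p_0(t)\delta(Q)+p(Q,t)$, with $p_0(t)\le Ce^{-\kappa t}$ and $p$ continuous in $Q$. For $t\ge2$,
\begin{equation}
\sup_{Q}\big|p(Q,t)-w(Q,t)\,\Phi_t(Q)\big|\le\frac Ct,\qquad
w(Q,t)=\frac{e^{-(Q-qt)^2/2Dt}}{\sqrt{2\pi Dt}}. \label{eq:main}
\end{equation}

(iii) For $t\ge2$, the total-variation distance between $P(\cdot,t)$ and $w(\cdot,t)\Phi_t$ is at most $C\sqrt{\ln t/t}$.
\end{theorem}

The proof occupies appendices \ref{app:T}--\ref{app:long}. Since $w$ is of order $t^{-1/2}$ near its maximum, \eqref{eq:main} gives the density there with relative error $O(t^{-1/2})$.

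On the scale $\sqrt t$ the heat is Gaussian, with mean power $q$ and variance rate $D$. Modulo $\Omega$, it is the difference of two independent energies. The first, distributed as $P^{\rm in}$, is the total quasienergy at the start. The second, distributed as $P_t^{\rm fin}$, can be read as the part of that quasienergy which is not in the reservoir at the end. The fine structure therefore keeps a memory of $\rho$ at all times. In particular, (iii) gives
\begin{equation}
\int dQ\,|p(Q,t)-w(Q,t)|=\frac1\Omega\int_0^\Omega dQ\,|\Phi_t(Q)-1|+o(1).
\end{equation}
Unless $\Phi_t$ is constant, the approximation $P\approx w$ holds only after coarse graining.

The origin of \eqref{eq:Phi} is as follows. The counting field shifts the reservoir in time \cite{GSBS}, so $G(\nu,t)$ is the overlap of two histories, one on $[0,t]$ and one on $[\nu,t+\nu]$. On their common interval they meet the same reservoir with drives displaced by $\nu$. We prove that their overlap then decays exponentially in $t$ unless $\nu\in\Sym$. For $\nu=n\tau$, only the two unmatched ends reduce the overlap, and they give $\Gin_n$ and $\Gfin_n$. The secular master equation retains the phases of these factors but omits their decay with $n$, which is why it produces delta functions.

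To make the comparison precise, replace $S$ by $\lambda S$. Write $K|j\rangle=\epsilon_j|j\rangle$ and $\tilde S(t)=\sum_kS_ke^{ik\Omega t}$. With $\omega_{ljk}=\epsilon_j-\epsilon_l-k\Omega$, define the rates and level shifts
\begin{align}
\Gamma_{lj}(\mu)&=2\pi\sum_k|\langle l|S_k|j\rangle|^2\,\hat g(\omega_{ljk})\,e^{i\mu\omega_{ljk}},\\
\tfrac12\Gamma_j+i\delta_j&=\sum_{l,k}|\langle l|S_k|j\rangle|^2\int_0^\infty du\,g(u)e^{i\omega_{ljk}u}. \label{eq:self}
\end{align}
Thus $\Gamma_j=\sum_l\Gamma_{lj}(0)$, including the term $l=j$. The matrix $\mathcal A(\mu)$ with entries $\Gamma_{lj}(\mu)-\delta_{lj}\Gamma_j$ generates the secular master equation with counting field $\mu$ \cite{GSBS,Cuetara}. Let $\xi_+(\mu)$ be its leading eigenvalue near $\mu=0$, and let $\pi$ be the stationary distribution of $\mathcal A(0)$. The periodic Lorentzian of width $\Gamma$ is
\begin{equation}
\Lambda_\Gamma(x)=\Omega\sum_k\frac{\Gamma/2\pi}{(x-k\Omega)^2+\Gamma^2/4}=\sum_ne^{-\Gamma|n|\tau/2}e^{-in\tau x}. \label{eq:Lor}
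\end{equation}

\begin{proposition}\label{pr:weak}
In the setting of theorem \ref{th:main}, suppose that the $\epsilon_j$ are distinct modulo $\Omega$. As $\lambda\to0$, one has $q=-i\lambda^2\xi_+'(0)+O(\lambda^4)$, $D=-\lambda^2\xi_+''(0)+O(\lambda^4)$, and
\begin{equation}
\Phi_t(Q)=\sum_{j,l}\rho_{jj}\,\pi_l\,\Lambda_{\lambda^2(\Gamma_j+\Gamma_l)}\big(Q-\epsilon_j+\epsilon_l-\lambda^2(\delta_j-\delta_l)\big)+O(\lambda). \label{eq:weak}
\end{equation}
The last error is measured in $L^2(0,\Omega)$, uniformly in $t$ and $\rho$.
\end{proposition}

The proof is in appendix \ref{app:weak}. For $d=2$, the weak limit of \eqref{eq:weak} consists of the three combs of \cite{GSBS}, with side weights $\rho_{11}\pi_2$ and $\rho_{22}\pi_1$. At finite $\lambda$, each line has the sum of the widths of an initial and a final level, as in the Weisskopf--Wigner theory \cite{WW}. These widths do not grow with the number of emitted photons, and they do not shrink with the duration of the experiment.

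It remains to consider $\Sym=\mathbb R$.

\begin{proposition}\label{pr:static}
Let the system be irreducible, with $\Sym=\mathbb R$ and $S_I\not\equiv0$. Then $S_I(t)=e^{iKt}S_I(0)e^{-iKt}$ for some Hermitian $K$. The heat distribution converges in total variation to a real-analytic density $\int dE\,P^{\rm in}(E+Q)P^{\rm fin}(E)$. Here $P^{\rm in}$ and $P^{\rm fin}$ are the probability densities on $\mathbb R$ obtained from \eqref{eq:Gin} and \eqref{eq:Gfin} on replacing $n\tau$ by a continuous variable.
\end{proposition}

This is shown in appendix \ref{app:static}. The distinction between systems that do and do not accumulate heat was drawn in \cite{GSBS,Langemeyer} at the level of golden-rule rates. We see that it depends only on $\Sym$, whatever the coupling strength.

\section{Examples}

For a two-level system with $S=\sigma_x$ and $H(t)=\frac12\mathbf h(t)\cdot\boldsymbol\sigma$, write $S_I(t)=\mathbf n(t)\cdot\boldsymbol\sigma$. A unitary conjugation rotates the curve $\mathbf n(t)$. Every element of $\Sym$ is therefore a period of the two rotational invariants
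\begin{equation}
|\dot{\mathbf n}|^2=h_y^2+h_z^2,\qquad
\mathbf n\cdot(\dot{\mathbf n}\times\ddot{\mathbf n})=-h_x(h_y^2+h_z^2)+h_y\dot h_z-h_z\dot h_y, \label{eq:inv}
\end{equation}
which follow from the Heisenberg equation. The system is irreducible unless the first one vanishes identically.

The driven spin-boson model has $\mathbf h=(\varepsilon(t),0,\Delta)$ with $\Delta\neq0$. The second invariant is $-\Delta^2\varepsilon(t)$, so $\Sym$ is exactly the group of periods of the bias. Theorem \ref{th:main} applies to every nonconstant periodic bias of class $C^2$, at any damping.

We next take the Rabi model, $\mathbf h=(2f\cos\Omega t,\,2f\sin\Omega t,\,\omega_0)$ with $f\ne0$. For transverse coupling, $S=\sigma_x$, the invariants are $\omega_0^2+4f^2\sin^2\Omega t$ and
\begin{equation}
-2f\cos\Omega t\,\big(\omega_0^2+\omega_0\Omega+4f^2\sin^2\Omega t\big).
\end{equation}
The first restricts $\Sym$ to multiples of $\pi/\Omega$, and the second excludes the odd multiples. Hence $\tau=2\pi/\Omega$, and \eqref{eq:main} holds. At weak coupling, with a Rabi frequency that is not a multiple of $\Omega$, one finds the triplets of \cite{GSBS}. Their side lines have width $\lambda^2(\Gamma_1+\Gamma_2)$. Their central line is a mixture of two Lorentzians, of widths $2\lambda^2\Gamma_1$ and $2\lambda^2\Gamma_2$.

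For longitudinal coupling, $S=\sigma_z$, the rotating frame gives $S_I(t)=e^{iKt}\sigma_ze^{-iKt}$ with $K=\frac12(\omega_0-\Omega)\sigma_z+f\sigma_x$. Now $\Sym=\mathbb R$, and proposition \ref{pr:static} applies. The three delta peaks of the master equation are replaced by one analytic density.

The case $d=1$, a scalar periodic force $S(t)$ acting on the reservoir, provides an independent check at all couplings. The reservoir is in a coherent state, so
\begin{equation}
\ln G(\nu,t)=\int d\omega\,\hat g(\omega)|\hat S_t(\omega)|^2(e^{i\nu\omega}-1),\qquad \hat S_t(\omega)=\int_0^tdu\,S(u)e^{i\omega u}.
\end{equation}
Thus $\ln|G(n\tau,t)|=-\frac12\int d\omega\,\hat g\,|(e^{in\tau\omega}-1)\hat S_t|^2$. The function inside the modulus is the Fourier transform of $S$ on $[t,t+n\tau]$ minus that of $S$ on $[0,n\tau]$. The cross term vanishes at long times. Along $t\in\tau\mathbb Z$ we obtain
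\begin{equation}
|G(n\tau,t)|\to\exp\Big[-\int d\omega\,\hat g\,|\hat S_{n\tau}|^2\Big].
\end{equation}
Direct evaluation of \eqref{eq:Gin} and \eqref{eq:Gfin} shows that each has modulus equal to the square root of this limit, in agreement with \eqref{eq:Phi}. In this example the modulation persists at every finite coupling.

\section{Conclusions}

We have determined the long-time heat distribution of a driven finite quantum system down to arbitrarily fine energy scales, without expanding in the coupling. Equations \eqref{eq:Phi} and \eqref{eq:main} reduce its fine structure to two overlaps. They suggest that a calorimeter which resolves single photons can measure the lifetimes of Floquet states from the total heat alone.

The result has several limitations. It concerns one coupling operator, an initial product state and a reservoir obeying \eqref{eq:bath}. Zero temperature, non-Ohmic spectra and power-law correlations are not covered. The constants $C$ and $\kappa$ depend on the model and are not explicit. We identify $q$ and $D$ through the limiting distribution and make no claim about moments, whose existence depends on the ultraviolet cutoff \cite{BPR}. Extending the theorem to several reservoirs would give the joint fine structure of the heat currents in a driven thermal machine.

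\appendix
\numberwithin{equation}{section}

\section{Derivation of the transfer operator}\label{app:T}

We construct an exact substitute for the generalized master equation. It is a Heisenberg-picture, continuum form of the hierarchical equations of motion \cite{TK}. Its exponential weight plays the role of the complex deformation in \cite{JP}.

We drop the tilde in \eqref{eq:frame}. A \emph{system} is now a pair $\Sigma=(K,S(\cdot))$, with $S$ of period $\tau$ and $S_I(t)=e^{iKt}S(t)e^{-iKt}$. We write $\|S\|=\sup_t\|S(t)\|$. The Dyson series for $U$ converges on, and preserves, the vectors in the domain of every exponential of the particle number. Since $S(u)$ commutes with $S(u)B(u)$, differentiation on this domain gives the norm bound
\begin{equation}
\|U(u,t)^\dagger S(u)U(u,t)-S(t)\|\le C|u-t|. \label{eq:Lip}
\end{equation}
For two systems of dimensions $d_1$ and $d_2$, we set
\begin{equation}
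\alpha_{s,t}(A)=U_1(t,s)^\dagger AU_2(t,s),\qquad \theta_t(A)=e^{itL}Ae^{-itL}.
\end{equation}

\subsection*{Observables and their symbols}

Let $\mathcal D$ be the space of $f\in L^2(\mathbb R)$ for which $\varphi_f(u)=\langle f,h_u\rangle$ is integrable. It contains every $h_s$, with $\varphi_{h_s}(u)=g(s-u)$, and it is dense because $\hat g>0$. Wiener's theorem states that the translates of an integrable function whose Fourier transform has no zeros span a dense subspace of $L^1(\mathbb R)$ \cite{Rudin}. Hence the $\varphi_f$ are dense in $L^1(\mathbb R)$. The Weyl operator $\mathcal W(f)=e^{a^\dagger(f)-a(f)}$ satisfies $\mathcal W(f)^\dagger B(u)\mathcal W(f)=B(u)+2\Real\varphi_f(u)$.

Let $\Obs_t$ consist of the bounded operators $A:\mathbb C^{d_2}\otimes\mathcal F\to\mathbb C^{d_1}\otimes\mathcal F$ with the following property. There is an entire operator-valued function $A[\varphi]$ on complex $L^1(\mathbb R)$, depending only on $\varphi|_{[t,\infty)}$, such that
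\begin{equation}
A[0]=A,\quad \|A[\varphi]\|\le Ce^{c\|\varphi\|_1},\quad
\mathcal W(f)^\dagger A[\varphi]\mathcal W(f)=A[\varphi+2\Real\varphi_f] \label{eq:class}
\end{equation}
for all $f\in\mathcal D$. Informally, $A$ involves the field only after time $t$, and $A[\varphi]$ results from replacing $B$ by $B+\varphi$. The last relation fixes $A[\varphi]$ on a real subspace with dense complex span, so the function is unique.

These classes are closed under sums, products, adjoints, shifts $A\mapsto A[\chi]$ and directional derivatives $A\mapsto\partial_\chi A$. The class $\Obs_t$ contains all matrices. It contains $e^{iB(k)}$, where $B(k)=\int du\,k(u)B(u)$ and $k$ is real and bounded with compact support in $[t,\infty)$. It also contains $U(t',t)$ for $t'\ge t$. Indeed, expansion in $\varphi$ about the full propagator gives
\begin{equation}
\|U(t',t)[\varphi]\|\le e^{\|S\|\int_t^{t'}|\varphi|},\qquad
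\partial_\chi U(t',t)=-i\int_t^{t'}\!du\,\chi(u)U(t',u)S(u)U(u,t). \label{eq:dU}
\end{equation}
Differentiating \eqref{eq:class} along $f$ and $if$ shows that $A$ preserves the domain of $a(f)$, and that
\begin{equation}
[a(f),A]=\partial_{\varphi_f}A,\qquad [A,a^\dagger(f)]=\partial_{\bar\varphi_f}A. \label{eq:comm}
\end{equation}

Let $\hh$ be the Hilbert space of functions on $[0,\infty)$ with
\begin{equation}
\|\varphi\|^2=\int_0^\infty du\,e^{2\gamma u}\big(|\varphi|^2+|\varphi'|^2\big).
\end{equation}
It embeds in $L^1$ and contains the restrictions of $g$ and $\bar g$. Evaluation at $0$ is continuous on it.

Let $\KK$ be the Bargmann--Fock space of entire functions $F=\sum_nF_n$ from $\hh$ to $d_1\times d_2$ matrices. Here $F_n$ is homogeneous of degree $n$, and $\|F\|^2=\sum_nn!\,\|F_n\|_{\rm HS}^2$, with the Hilbert--Schmidt norm of the symmetric $n$-linear form. We denote the degree operator by $N$. Multiplication by $\varphi(0)$ is a creation operator, and $\partial_\chi$ is an annihilation operator. The shift $(\Theta_tF)(\varphi)=F(\varphi(\cdot+t))$ has norm at most $e^{-\gamma tn}$ in degree $n$.

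The \emph{symbol} of $A\in\Obs_t$ at time $t$ is $F_A(\varphi)=\mean{A[\varphi(\cdot-t)]}$. Its symbol at an earlier time $s$ is $\Theta_{t-s}F_A$.

\begin{lemma}\label{le:symbol}
For every $r>0$, $\|r^NF_A\|$ is bounded in terms of $r$ and the constants in \eqref{eq:class}. The symbol determines $A$. The symbols are dense in $\KK$.
\end{lemma}

\begin{proof}
By Cauchy's estimate and polarization, $F_n$ is an $n$-linear form on $L^1$ of norm at most $C(ec)^n/n!$. It therefore has a kernel with the same uniform bound. The exponential weight then gives $\|F_n\|_{\rm HS}\le C(ec)^n(2\gamma)^{-n/2}/n!$, which proves the first claim.

If $F_A=0$, then $\mean{A[\varphi]}=0$ on $L^1$ by density. So $A$ has zero expectation in all coherent states $\mathcal W(f)\vac$ with $f\in\mathcal D$, and $A=0$.

The symbol of a matrix $m$ times $e^{iB(k)}$ is a nonzero multiple of $m\,e^{i\int k\varphi}$, after a translation of $k$. The functionals $\varphi\mapsto\int k\varphi$ have dense complex span in $\hh^*$, so these exponential vectors are total by analyticity.
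\end{proof}

\subsection*{Evolution of the symbols}

Define
\begin{align}
W(s)F&=i(K_1F-FK_2)+iS_1(s)\big[(\varphi(0)+\partial_{\bar g})F\big]-i\big[(\varphi(0)+\partial_g)F\big]S_2(s),\\
T(s,t)&=\sum_{k\ge0}\int_{s<s_1<\dots<s_k<t}\!\!d^ks\;\Theta_{s_1-s}W(s_1)\Theta_{s_2-s_1}\cdots W(s_k)\Theta_{t-s_k}, \label{eq:T}
\end{align}
and put $R=e^{\gamma\tau N/4}$.

\begin{lemma}\label{le:T}
The series \eqref{eq:T} converges in norm, and $T(s,t)T(t,t')=T(s,t')$. For $0\le t-s\le3\tau$,
\begin{equation}
\|T(s,t)\|\le C,\quad \|(T(s,t)-\Theta_{t-s})R^{-1}\|\le C(t-s),\quad \|R\,T(s,s+\tau)R\|\le C. \label{eq:Tb}
\end{equation}
For $A\in\Obs_t$, the symbol of $\alpha_{s,t}(A)\in\Obs_s$ is $T(s,t)F_A$.
\end{lemma}

\begin{proof}
Let $l=t-s$. The $k$th term is a sum of $2k+1$ operators, each changing the degree by a fixed amount of modulus at most $k$. On degree $m$ their norms are at most
\[
\frac{(Cl)^k}{k!}(m+k+1)^{k/2}e^{-\gamma l(m-k)}.
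\]
Use $x^{k/2}e^{-\varepsilon x}\le(2\varepsilon)^{-k/2}\sqrt{k!}$, with $\varepsilon=\gamma l$, $\gamma\tau/4$ and $\gamma\tau/2$ in turn. The three norms in \eqref{eq:Tb} are then bounded by $C\sum_k(C\sqrt l)^k/\sqrt{k!}$, by $\sum_{k\ge1}(Cl)^k/\sqrt{k!}$, and by $C\sum_kC^k/\sqrt{k!}$. The composition law follows by splitting the time integrals.

For the last claim, expand both propagators in $\mean{\alpha_{s,t}(A)[\varphi]}$ in Dyson series. This gives the time-ordered expansion in the maps $Z\mapsto i(H_1(u)Z-ZH_2(u))$, where $H_j=K_j+S_j(B+\varphi)$. At each step $Z$ involves the field only after time $u$. By \eqref{eq:comm}, multiplying it by the shifted field at time $u$ acts on its symbol as $\varphi(0)+\partial_{\bar g}$ from the left, and as $\varphi(0)+\partial_g$ from the right. The resulting series is \eqref{eq:T}.
\end{proof}

The same bounds apply to differences and derivatives of the terms of \eqref{eq:T}. Thus $T(s,t)$ is norm continuous in the two vectors $g,\bar g\in\hh$, and entire in a coupling constant multiplying $S_1$ and $S_2$. It is $C^3$ in $\mu$ when $S_2(t)$ is replaced by $S_2(t-\mu)$.

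\section{Spectrum of the transfer operator}\label{app:spec}

Let $M=T(0,\tau)$, and let $\one$ be the constant function equal to the identity matrix. We call two systems \emph{equivalent} if their families $S_I(t)$ are related by a fixed unitary. The null system $K=S=0$ on $\mathbb C$ counts as irreducible.

\begin{proposition}\label{pr:gap}
Let $\Sigma_1$ and $\Sigma_2$ be irreducible. If they are inequivalent, then $\|M^n\|\le Ce^{-\kappa n\tau}$ for some $\kappa>0$. If $\Sigma_1=\Sigma_2$, then $M^n=\Pi+O(e^{-\kappa n\tau})$, where $\Pi$ is a rank-one projection onto $\one$.
\end{proposition}

An analogous criterion for finite quantum Markov chains appears in \cite{GK}. For hierarchies with finitely many exponentials, discreteness of the spectrum is proved in \cite{Vadimov}, where stability is left as an assumption.

\subsection*{Essential spectrum}

Let $r$ be the spectral radius of $M$. Write $\|\cdot\|_{\rm e}$ for the distance to the compact operators, and $r_{\rm e}=\lim_n\|M^n\|_{\rm e}^{1/n}$. In the region $|z|>r_{\rm e}$, the spectrum consists of isolated eigenvalues of finite algebraic multiplicity \cite{Nussbaum}.

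\begin{lemma}\label{le:ess}
One has $r_{\rm e}\le e^{-\gamma\tau}r$.
\end{lemma}

\begin{proof}
We use a factorization of Fock space familiar from scattering theory \cite{DG}. The functions $e^{-(\gamma+j)u}$, $j\ge1$, span a dense subspace of $\hh$, by polynomial approximation in $C^1$ in the variable $e^{-u}$. Replace $g$ and $\bar g$ by approximants in the span $\hh_0$ of finitely many of them, and call the resulting operator $T'$. The space $\hh_0$ is invariant under shifts.

The decomposition $\hh=\hh_0\oplus\hh_0^\perp$ gives $\KK=\KK_0\otimes\KK_1$, where the scalar functions in $\KK_1$ are constant along $\hh_0$. Their shifts are also constant along $\hh_0$, so the derivatives in $T'$ never act on them. Hence
\begin{equation}
T'(0,t)(F_0F_1)=(T'(0,t)F_0)\,(\Theta_tF_1),\qquad F_j\in\KK_j. \label{eq:fact}
\end{equation}
Take $t=n\tau$. The restriction of $T'(0,t)$ to $\KK_0$ is compact, because $T'(0,t)R$ is bounded and $R^{-1}$ is compact on $\KK_0$.

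On the orthogonal complement of $\KK_0$, the factor $F_1$ has no constant term. Let $x=e^{-\gamma\tau/4}$ and $y=\sqrt{1-x^2}$. The map $F(\varphi,\psi)\mapsto F(x\varphi,y\varphi)$ is the second quantization of a contraction. Pointwise multiplication is therefore a contraction composed with $x^{-N}\otimes y^{-N}$. If $e^{-\gamma t}\le y$, then $y^{-N}\Theta_t$ has norm at most $e^{-\gamma t}/y$ on functions without constant term. Since $x^{-N}=R$, equations \eqref{eq:Tb} and \eqref{eq:fact} give
\[
\|T'(0,n\tau)\|_{\rm e}\le Ce^{-\gamma n\tau}\|T'(\tau,n\tau)\|,
\]
with $C$ independent of $n$ and of the approximants. Removing the approximation at fixed $n$ yields $\|M^n\|_{\rm e}\le Ce^{-\gamma n\tau}\|M^{n-1}\|$. Now take $n$th roots.
\end{proof}

Let $\alpha=\alpha_{0,\tau}\circ\theta_\tau$. It acts on $\Obs_0$, and $F_{\alpha(A)}=MF_A$.

\begin{lemma}\label{le:per}
The powers of $M$ are bounded, and $r_{\rm e}<1$. Every eigenvector with eigenvalue $|z|=1$ is the symbol of some $X\in\Obs_0$ with $\alpha(X)=zX$.
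\end{lemma}

\begin{proof}
In $\alpha^n(A)[\varphi]$ the propagators depend on $\varphi$ in $[0,n\tau]$, and $A$ depends on $\varphi$ after $n\tau$. By \eqref{eq:dU}, the bound in \eqref{eq:class} holds for all $\alpha^n(A)$ with the same $C$, and with $c$ replaced by $\max(c,\|S_1\|+\|S_2\|)$. Lemma \ref{le:symbol} shows that $M^nF_A$ is bounded in $n$.

If $r>1$, lemma \ref{le:ess} provides an isolated eigenvalue of modulus $r$. Its finite-rank spectral projection maps the dense space of symbols onto its range, so some symbol would have an unbounded orbit. Thus $r\le1$ and $r_{\rm e}<1$. The same argument excludes Jordan blocks on the unit circle, so the powers of $M$ are bounded.

The spectral projection $\Pi_z$ is then the limit of $n^{-1}\sum_{k<n}z^{-k}M^k$. Take the weak operator limit of $n^{-1}\sum_{k<n}z^{-k}\alpha^k(A)[\varphi]$ along a free ultrafilter, for each $\varphi$. The uniform bound and Montel's theorem make the limit entire, and \eqref{eq:class} is preserved. We obtain $X\in\Obs_0$ with symbol $\Pi_zF_A$. Every eigenvector has this form. Finally, $\alpha(X)$ and $zX$ have the same symbol and are therefore equal.
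\end{proof}

\subsection*{Null observables}

Below, an operator applied to $\vac$ is regarded as a map from the system space into the joint Hilbert space.

\begin{lemma}\label{le:der}
Suppose that $Z_n\in\Obs_{-n\tau}$ satisfy \eqref{eq:class} with common constants. Suppose also that $Z_n\vac=z_ne^{-in\tau L}\Psi+o(1)$ for a fixed $\Psi$, possibly zero, and phases $z_n$. Then $(\partial_\chi Z_n)\vac\to0$ for every $\chi\in L^1(\mathbb R)$.
\end{lemma}

\begin{proof}
Cauchy's estimate gives $\|\partial_\chi Z_n\|\le C\|\chi\|_1$. By Wiener's theorem we may thus take $\chi=\varphi_f$. Fix a system vector, and write $\Psi_n=Z_n\vac$ and $a=a(f)$. By \eqref{eq:comm}, the vectors $a^j\Psi_n=(\partial_\chi^jZ_n)\vac$ are bounded for $j=1,2$. Hence $a^\dagger a\Psi_n$ is bounded.

Approximate $\Psi$ by a vector $\Psi'$ with finitely many particles, and put $\Psi_n'=z_ne^{-in\tau L}\Psi'$. Since $e^{in\tau\omega}f\to0$ weakly, $a\Psi_n'\to0$. The identity
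\[
\|a\Psi_n\|^2=\langle a^\dagger a\Psi_n,\Psi_n-\Psi'_n\rangle+\langle a\Psi_n,a\Psi_n'\rangle
\]
gives $\limsup_n\|a\Psi_n\|^2\le C\|\Psi-\Psi'\|$, which is arbitrarily small.
\end{proof}

For a single system, let $\NN_t$ be the set of square $Y\in\Obs_t$ such that $YU(t,-n\tau)\vac\to0$ as $n\to\infty$. These are the observables that vanish in the long-time state.

\begin{lemma}\label{le:null}
If the system is irreducible, then $\NN_t=\{0\}$ for all $t$.
\end{lemma}

\begin{proof}
\emph{Step 1: closure properties.} The set $\NN_t$ is a left ideal of $\Obs_t$. If $Y\in\NN_t$ and $s<t$, then $YU(t,s)\in\NN_s$.

Apply lemma \ref{le:der} to $Z_n=YU(t,-n\tau)$. For $\chi$ supported in $[t,\infty)$, it gives $\partial_\chi Y\in\NN_t$. Summing the norm-convergent Taylor series, we get $Y[\chi]\in\NN_t$ for every $\chi\in L^1$. For $\chi=\varepsilon^{-1}1_{[t-\varepsilon,t]}$, equations \eqref{eq:Lip} and \eqref{eq:dU} give
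\[
\partial_\chi Z_n=-iYS(t)U(t,-n\tau)+O(\varepsilon)
\]
uniformly in $n$. Hence $YS(t)\in\NN_t$.

\emph{Step 2: if $Y\in\NN_t$, then the matrix $\mean Y$ belongs to $\NN_t$.} Let $\mathcal Z\subset\KK$ be the closure of the symbols of $\NN_t$. It is invariant under left multiplication by matrices. Every $F\in\mathcal Z$ satisfies
\begin{equation}
(T(-n\tau,t)F)(0)\to0. \label{eq:Z}
\end{equation}
For symbols this follows from the definition of $\NN_t$. It extends to the closure because the operators $T$ are uniformly bounded, by lemma \ref{le:per}.

Write $h_k=\int du\,k(u)h_u$, which lies in $\mathcal D$. Normal ordering and \eqref{eq:comm} give
\[
\mean{e^{iB(k)}Z}=e^{-\|h_k\|^2/2}\mean{Z[i\varphi_{h_k}]}.
\]
Apply this to the shifts of $Y$, and use step 1. We find that $\mathcal Z$ contains $e^{\ell(\varphi)}F_Y(\varphi+\chi)$ for every $\chi\in\hh$ and every functional $\ell(\varphi)=i\int k(t+u)\varphi(u)\,du$. This vector is entire in $\ell$, by lemma \ref{le:symbol}. It therefore belongs to $\mathcal Z$ for all $\ell\in\hh^*$.

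Up to scalars, these maps include all Weyl operators of the scalar Bargmann--Fock space. That representation is irreducible, so the span of the Weyl operators is weakly dense in its bounded operators. In particular $\mathcal Z$ contains the projection of $F_Y$ onto the constants, which is $m=\mean Y$. Then $m^\dagger m\in\mathcal Z$, and \eqref{eq:Z} says precisely that $m\in\NN_t$.

\emph{Step 3: no nonzero matrix is null.} The matrices in $\NN_t$ form a left ideal, so they are exactly the matrices that vanish on some subspace $\mathcal V_t\subset\mathbb C^d$. This subspace is $\tau$-periodic, and it is nonzero because the identity is not null. Step 1 gives $S(t)\mathcal V_t\subset\mathcal V_t$. Steps 1 and 2 together give $\mean{U(t,s)}\mathcal V_s\subset\mathcal V_t$ for $s<t$.

Now $\mean{U(s+\varepsilon,s)}=e^{-iK\varepsilon}+O(\varepsilon^2)$ uniformly in $s$. Composing over ever finer partitions yields $e^{-iK(t-s)}\mathcal V_s\subset\mathcal V_t$. By periodicity the dimensions are equal, so $\mathcal V_t=e^{-iKt}\mathcal V_0$. Thus $\mathcal V_0$ is invariant under every $S_I(t)$, and it is the whole space.

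For $Y\in\NN_t$, the three steps give $\mean{Y[\chi]}=0$ for all $\chi$. Lemma \ref{le:symbol} implies $Y=0$.
\end{proof}

\subsection*{Eigenvalues on the unit circle}

\begin{proof}[Proof of proposition \ref{pr:gap}]
Let $X\ne0$ and $|z|=1$ be as in lemma \ref{le:per}. For real $t$, define
\[
X_t=z^{-n}\alpha_{t,n\tau}(\theta_{n\tau}X)\in\Obs_t,\qquad Y_t=S_1(t)X_t-X_tS_2(t),
\]
where $n$ is any integer with $n\tau\ge t$. The eigenvalue equation makes $X_t$ independent of $n$, and $X_s=\alpha_{s,t}(X_t)$ for $s\le t$. For compactly supported $\chi$, equation \eqref{eq:dU} gives
\begin{equation}
\partial_\chi X_s=i\int_s^\infty du\,\chi(u)\,\alpha_{s,u}(Y_u). \label{eq:dX}
\end{equation}

The operators $X_{-n\tau}=z^n\theta_{-n\tau}X$ satisfy the hypotheses of lemma \ref{le:der}, with $\Psi=X\vac$. Choose $\chi=\varepsilon^{-1}1_{[t,t+\varepsilon]}$. By \eqref{eq:Lip}, $\alpha_{t,u}(Y_u)=Y_t+O(\varepsilon)$ on its support. Letting $n\to\infty$ and then $\varepsilon\to0$ in \eqref{eq:dX} with $s=-n\tau$, we obtain $Y_tU_2(t,-n\tau)\vac\to0$. Thus $Y_t^\dagger Y_t$ is null for $\Sigma_2$, and lemma \ref{le:null} gives $Y_t=0$.

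By \eqref{eq:dX}, all derivatives of $X_t$ vanish. Its symbol is constant, so $X_t$ is a matrix. Differentiate $X_t=U_1(t,0)XU_2(t,0)^\dagger$. The field terms cancel because $Y_t=0$, leaving $X_t=e^{-iK_1t}Xe^{iK_2t}$. The relation $Y_t=0$ becomes
\[
S_{1,I}(t)X=XS_{2,I}(t)\qquad\text{for all }t.
\]
By Schur's lemma, $X$ is a multiple of a unitary and the systems are equivalent. If $\Sigma_1=\Sigma_2$, then $X$ is a multiple of the identity and $z=1$. Since $M\one=\one$ in that case, both assertions follow from lemma \ref{le:per}.
\end{proof}

\section{The heat distribution in the long-time limit}\label{app:long}

We now prove theorem \ref{th:main}. The passage from a spectral gap to a local limit theorem follows the Nagaev--Guivarc'h method \cite{HH}. The additional task here is to control arbitrarily large counting fields. The positive constant $\kappa\le\gamma$ will be decreased finitely many times.

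\subsection*{Factorization of the characteristic function}

Let $\Sigma_\mu=(K,S(\cdot-\mu))$, with propagator $U_\mu$. It is equivalent to $\Sigma$ exactly when $\mu\in\Sym$. Shifting the field in \eqref{eq:G} gives
\begin{equation}
G(\nu,t)=\Tr\rho\,\mean{U(t,0)^\dagger\,U_\nu(t+\nu,\nu)}.
\end{equation}
Let $\Sigma_\emptyset$ be the sum of $d$ copies of the null system. Write $T^\mu$, $T^{\rm L}$ and $T^{{\rm R},\mu}$ for the transfer operators of the pairs $(\Sigma,\Sigma_\mu)$, $(\Sigma,\Sigma_\emptyset)$ and $(\Sigma_\emptyset,\Sigma_\mu)$. They are $\tau$-periodic in $\mu$. With $\ell F=\Tr\rho F(0)$, lemma \ref{le:T} gives
\begin{align}
G(\nu,t)&=\ell\,T^{\rm L}(0,\nu)\,T^\nu(\nu,t)\,T^{{\rm R},\nu}(t,t+\nu)\one,&&0\le\nu\le t, \label{eq:G1}\\
G(\nu,t)&=\ell\,T^{\rm L}(0,t)\,\Theta_{\nu-t}\,T^{{\rm R},\nu}(\nu,\nu+t)\one,&&\nu\ge t. \label{eq:G2}
\end{align}
Negative $\nu$ follow by complex conjugation.

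The system $\Sigma$ is not equivalent to the null system, and $T^{{\rm R},\mu}$ is a time translate of $T^{{\rm R},0}$. Proposition \ref{pr:gap}, applied to each column or row, therefore gives
\begin{equation}
\|T^{\rm L}(s,s+u)\|+\|T^{{\rm R},\mu}(s,s+u)\|\le Ce^{-\kappa u} \label{eq:ends}
\end{equation}
uniformly in $s$ and $\mu$.

In \eqref{eq:G2}, $\Theta_{\nu-t}$ differs from the projection onto constants by at most $e^{-\gamma(\nu-t)}$. That projection contributes $p_0(t)=\Tr\rho\,\mean{U(t,0)}^\dagger\mean{U(t,0)}$. Hence
\begin{equation}
p_0(t)\le Ce^{-2\kappa t},\qquad |G(\nu,t)-p_0(t)|\le Ce^{-\kappa(t+\nu)}\quad(\nu\ge t). \label{eq:tail}
\end{equation}
So $G-p_0$ is integrable in $\nu$, and $P$ is an atom $p_0\delta$ plus a continuous density.

\subsection*{Eigenvalue analysis}

Let $M_\mu=T^\mu(0,\tau)$. By proposition \ref{pr:gap} and perturbation theory for an isolated eigenvalue \cite{Kato}, there is a small $\delta>0$ such that
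\begin{equation}
M_\mu^n=e^{n\tau\xi(\mu)}\Pi_\mu+O(e^{-\kappa n\tau})\qquad(|\mu|\le\delta). \label{eq:pert}
\end{equation}
Here $\xi$ and the rank-one projection $\Pi_\mu$ are $C^3$, and $\xi(0)=0$. Since $\Sym=\tau\mathbb Z$, the same proposition gives $\Real\xi(\mu)<0$ for $0<|\mu|\le\delta$. By continuity and compactness, it also gives $\|M_\mu^n\|\le Ce^{-\kappa n\tau}$ uniformly for $\delta\le|\mu|\le\tau/2$.

The antiunitary map $F(\varphi)\mapsto F(\bar\varphi)^\dagger$ exchanges the two systems of a pair. The pair $(\Sigma_\mu,\Sigma)$ is a time translate of $(\Sigma,\Sigma_{-\mu})$. Time translation preserves the nonzero spectrum of the one-period operator, since it only permutes two factors. Hence $\xi(-\mu)=\overline{\xi(\mu)}$, and
\begin{equation}
\xi(\mu)=iq\mu-\tfrac12D\mu^2+O(|\mu|^3) \label{eq:xi}
\end{equation}
with $q$ real and $D\ge0$. These are the constants of the theorem.

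Write $\Pi_0F=\omega(F)\one$. Equation \eqref{eq:pert} at $\mu=0$ shows that the limit \eqref{eq:Gfin} exists, uniformly for $t\in[0,\tau]$, and that
\begin{equation}
\Gin_n=\ell\,T^{\rm L}(0,n\tau)\one,\qquad \Gfin_n(t)=\omega\big(T^0(0,t)\,T^{{\rm R},0}(t,t+n\tau)\one\big). \label{eq:GG}
\end{equation}
Thus $\Gfin_n$ is continuous and periodic in $t$, and independent of $\rho$. Both sequences decay exponentially, by \eqref{eq:ends}.

They are also positive definite. Periodicity gives $\Gin_n=\Tr\rho\,\mean{\mathcal U^{-n}}$, where $\mathcal U=e^{-i\tau L}U(\tau,0)$ is the unitary Floquet operator of system and reservoir. It also gives
\[
\Gfin_{n-m}(t)=\lim_{k\to\infty}\Tr\rho\,\mean{U(t+m\tau,-k\tau)^\dagger U(t+n\tau,-k\tau)},
\]
which is a limit of Gram matrices. By Herglotz's theorem and the exponential decay, $P^{\rm in}$ and $P_t^{\rm fin}$ are analytic probability densities. Each has finitely many zeros on the circle, so their convolution is strictly positive. This proves (i).

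\subsection*{Expansion around the nodes}

Let $t\ge7\tau$, and write $\nu=n\tau+\mu$ with $|\mu|\le\tau/2$. Suppose that $0\le\nu\le t$. If $|\mu|\ge\delta$ or $\nu\ge t/2$, then \eqref{eq:G1} and the preceding bounds give, after decreasing $\kappa$,
\begin{equation}
|G(\nu,t)|\le Ce^{-\kappa(t+\nu)}. \label{eq:off}
\end{equation}
In the remaining case put $m=\lfloor t/\tau\rfloor$. Then $G(\nu,t)=\ell_\nu M_\mu^{m-n-2}v_\nu$, where
\[
\ell_\nu=\ell\,T^{\rm L}(0,\nu)T^\mu(\nu,(n+2)\tau),\qquad v_\nu=T^\mu(m\tau,t)T^{{\rm R},\mu}(t,t+\nu)\one.
\]
Both have norm at most $Ce^{-\kappa\nu}$. We claim that
\begin{equation}
\|\ell_\nu-\ell_{n\tau}\|+\|v_\nu-v_{n\tau}\|\le C(n+1)|\mu|e^{-\kappa\nu}. \label{eq:Lipends}
\end{equation}

In $\ell_\nu$, moving the switching time from $\nu$ to $n\tau$ exchanges $T^{\rm L}$ and $T^\mu$ on an interval of length $|\mu|$. The factor to their right covers at least one period, so it maps boundedly into the domain of $R$. By \eqref{eq:Tb}, both operators equal $\Theta_{|\mu|}+O(|\mu|)$ there. In $v_\nu$, changing the final time costs $O(|\mu|)$ by the same bound, because $R\one=\one$ and $\Theta_u\one=\one$. Finally, setting the parameter $\mu$ to zero costs $O(|\mu|)$ in each of at most $n+3$ factors. In every one of these terms, the remaining factors supply the decay \eqref{eq:ends}. This proves \eqref{eq:Lipends}.

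By \eqref{eq:GG}, $\ell_{n\tau}\Pi_0v_{n\tau}=\Gin_n\Gfin_n(t)$. Moreover,
\[
e^{(m-n-2)\tau\xi(\mu)}=e^{t\xi(\mu)}\big[1+O\big((n+1)|\mu|e^{C\delta\nu}\big)\big].
\]
We choose $\delta$ so small that $C\delta$ is less than the decay rate in \eqref{eq:ends}. Combining these estimates with \eqref{eq:pert}, we obtain
\begin{equation}
G(n\tau+\mu,t)=e^{t\xi(\mu)}\Big[\Gin_n\Gfin_n(t)+O\big(|\mu|e^{-\kappa\nu}\big)\Big]+O\big(e^{-\kappa(t+\nu)}\big). \label{eq:node}
\end{equation}

\subsection*{Positivity of the variance rate}

Suppose that $D=0$. Then $\zeta(\mu)=-2\Real\xi(\mu)$ is positive and $O(\mu^3)$ for small $\mu>0$. There is a sequence $\mu_j\downarrow0$ with $\zeta(\mu_j/2)\le\zeta(\mu_j)/6$. Otherwise $\zeta(2^{-k}\mu)$ would be bounded below by a positive multiple of $6^{-k}$, contradicting the cubic bound.

Every characteristic function obeys $1-|G(\mu)|^2\le4(1-|G(\mu/2)|^2)$, because $1-\cos2x\le4(1-\cos x)$. Apply this at $\mu_j$ and $t_j=\varepsilon/\zeta(\mu_j)\to\infty$. Equation \eqref{eq:node} with $n=0$ gives
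\[
1-e^{-\varepsilon}\le4(1-e^{-\varepsilon/6}),
\]
which is false for small $\varepsilon>0$. Therefore $D>0$.

\subsection*{Inversion of the Fourier transform}

Let $\hat w(\mu)=e^{iqt\mu-Dt\mu^2/2}$. The Fourier transform of $w\Phi_t$ is $\sum_n\Gin_n\Gfin_n(t)\hat w(\nu-n\tau)$. Decrease $\delta$ so that $\Real\xi(\mu)\le-D\mu^2/4$ for $|\mu|\le\delta$. By \eqref{eq:xi} and \eqref{eq:node}, on the window $|\nu-n\tau|\le\delta$, $|\nu|\le t/2$, we have
\[
\big|G(\nu,t)-\Gin_n\Gfin_n(t)\hat w(\mu)\big|\le Ce^{-\kappa|\nu|}\big[(|\mu|+t|\mu|^3)e^{-Dt\mu^2/4}+e^{-\kappa t}\big].
\]
Integration over $\mu$ and summation over $n$ give $O(1/t)$.

All other contributions have exponentially small integrals. For $G-p_0$ outside the windows, and for $p_0$ inside them, this follows from \eqref{eq:tail} and \eqref{eq:off}. For the $n$th Gaussian outside its own window, it follows from the Gaussian tail when $|n|\tau\le t/4$, and from the decay of $\Gin_n$ otherwise. The Fourier transform of $p-w\Phi_t$ thus has $L^1$ norm $O(1/t)$, which proves \eqref{eq:main}. Bounded times are covered by enlarging $C$.

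For (iii), integrate \eqref{eq:main} over the interval $|Q-qt|\le\sqrt{2Dt\ln t}$. The result is $O(\sqrt{\ln t/t})$. The function $w\Phi_t$ has mass $O(1/t)$ outside this interval, and its total mass is $1$ up to an exponentially small error. Since $P$ is normalized, its remaining mass is also $O(\sqrt{\ln t/t})$.

\subsection*{Positivity of the heat power}

For finitely many oscillators with joint propagator $U$, the two-measurement distribution satisfies
\[
\int dQ\,e^{-\beta Q}P(Q,t)=\Tr\big[(1\otimes\rho_R)U(\rho\otimes1)U^\dagger\big]\le d.
\]
This inequality survives the weak limit to the infinite reservoir. The probability of $Q\le-\sqrt t$ is therefore at most $de^{-\beta\sqrt t}$. On the other hand, \eqref{eq:xi} and \eqref{eq:node} show that $(Q-qt)/\sqrt t$ converges in law to a Gaussian of variance $D>0$. If $q\le0$, that probability would stay bounded away from zero. Hence $q>0$, which completes the proof of theorem \ref{th:main}. \qed

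\section{The weak-coupling limit}\label{app:weak}

We prove proposition \ref{pr:weak}. The transfer operators are entire in $\lambda$. Conjugation by $(-1)^N$ changes $\lambda$ into $-\lambda$, while preserving constants and evaluation at $\varphi=0$. The eigenvalues and amplitudes below are therefore even in $\lambda$. At $\lambda=0$, all spectrum outside the disc $|z|\le e^{-\gamma\tau}$ comes from constant functions.

On each row, $T^{{\rm R},0}(0,\tau)$ has the simple unperturbed eigenvalues $e^{-i\epsilon_j\tau}$. They continue to analytic functions $z_j(\lambda)$, and
\begin{equation}
\mean{U(n\tau,0)}=\sum_j\big(|j\rangle\langle j|+O(\lambda^2)\big)z_j^n+O(\lambda^2e^{-\gamma n\tau/2}). \label{eq:single}
\end{equation}
The factor $\lambda^2$ in the remainder follows from Schwarz's lemma. That remainder is even, vanishes at $\lambda=0$, and is $O(e^{-\gamma n\tau/2})$ on a fixed complex disc.

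By \eqref{eq:self}, the second-order Dyson term of the $jj$ entry of \eqref{eq:single} is
\[
-\lambda^2e^{-i\epsilon_jn\tau}\big[n\tau(\tfrac12\Gamma_j+i\delta_j)+O(1)\big].
\]
Comparing the terms linear in $n$ gives
\begin{equation}
z_j=\exp\big\{-\tau\big[i\epsilon_j+\lambda^2(\tfrac12\Gamma_j+i\delta_j)+O(\lambda^4)\big]\big\}. \label{eq:zj}
\end{equation}
Irreducibility, $S\not\equiv0$ and $\hat g>0$ ensure that $\Gamma_j>0$.

For $M_\mu$, the unperturbed eigenvalue $1$ is semisimple, and its eigenspace consists of the constant diagonal matrices. Reduction to the perturbed spectral subspace \cite{Kato} gives a $d\times d$ matrix $1+\lambda^2\tau\mathcal A'(\mu)+O(\lambda^4)$, analytic in $\lambda$ and $C^3$ in $\mu$. To identify $\mathcal A'$, take the second-order Dyson term of the $jj$ entry of $\mean{U(n\tau,0)^\dagger|l\rangle\langle l|U_\mu(n\tau,0)}$. Its part linear in $n$ is $\lambda^2n\tau\mathcal A'_{jl}$, with
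\[
\mathcal A'_{jl}(\mu)=2\pi\sum_k|\langle l|S_k|j\rangle|^2\hat g(\omega_{ljk})e^{-ik\Omega\mu}-\delta_{jl}\Gamma_j.
\]
This is the transpose of $\mathcal A(\mu)$, up to conjugation by ${\rm diag}(e^{i\mu\epsilon_j})$.

The rate $\Gamma_{lj}(0)$ is positive exactly when $S_{lj}(t)\not\equiv0$. Irreducibility therefore makes $0$ a simple eigenvalue of $\mathcal A(0)$. Subtract $1$ from the reduced matrix, divide by $\lambda^2$, and apply nondegenerate perturbation theory. This gives $\xi=\lambda^2\xi_++O(\lambda^4)$ in $C^2$ near $\mu=0$, and hence the formulas for $q$ and $D$. It also shows that $\omega$ is analytic at $\lambda=0$, with limit $F\mapsto\sum_l\pi_lF(0)_{ll}$.

The operators $T^{{\rm R},0}(t,t+\tau)$ have the same eigenvalues $z_l$ for all $t$. Inserting their spectral decomposition into \eqref{eq:GG}, we find for $n\ge0$
\begin{align*}
\Gin_n&=\sum_j\big(\rho_{jj}+O(\lambda^2)\big)\bar z_j^{\,n}+O(\lambda^2e^{-\gamma n\tau/2}),\\
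\Gfin_n(t)&=\sum_l\big(\pi_l+O(\lambda^2)\big)z_l^n+O(\lambda^2e^{-\gamma n\tau/2}).
\end{align*}
By \eqref{eq:Lor} and \eqref{eq:zj}, the $n$th Fourier coefficient of the error in \eqref{eq:weak} is at most $C(\lambda^2+|n|\lambda^4)e^{-c\lambda^2|n|}$ for some $c>0$. The sum of the squares is $O(\lambda^2)$, and Parseval's identity finishes the proof. \qed

\section{The time-independent case}\label{app:static}

We prove proposition \ref{pr:static}. By irreducibility, the $S_I(t)$ generate the full matrix algebra. If $\Sym=\mathbb R$, the maps $S_I(t)\mapsto S_I(t+\nu)$ therefore extend to a continuous one-parameter group of automorphisms of that algebra. Such a group has the form $m\mapsto e^{iK\nu}me^{-iK\nu}$ with $K$ Hermitian. In the frame \eqref{eq:frame} the coupling is then constant, so any $\tau>0$ is a period and $\Sigma_\mu=\Sigma$ for all $\mu$.

Proposition \ref{pr:gap} gives $T^0(0,u)=\Pi+O(e^{-\kappa u})$ for all $u\ge0$. Equations \eqref{eq:G1} and \eqref{eq:ends} yield
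\[
G(\nu,t)=\Gin(\nu)\Gfin(\nu)+O(e^{-\kappa(t+\nu)}),\qquad 0\le\nu\le t,
\]
where $\Gin(\nu)=\ell\,T^{\rm L}(0,\nu)\one$ and $\Gfin(\nu)=\omega(T^{{\rm R},0}(0,\nu)\one)$. These functions are continuous and exponentially decaying. They are positive definite by the arguments of appendix \ref{app:long}, so Bochner's theorem gives the two analytic densities.

Together with \eqref{eq:tail}, the last display shows that $G-p_0$ converges to $\Gin\Gfin$ in $L^1(d\nu)$. The densities therefore converge uniformly. Since $p_0(t)\to0$, Scheff\'e's lemma gives convergence in total variation. \qed

\end{document}
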